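# Best constants in the Marcinkiewicz–Zygmund inequalities via the Fourier–Laplace transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that $\|\sum X_i\|_p\le\|G\|_p\,(\sum\|X_i\|_p^2)^{1/2}$ for all real $p\ge2$ and all independent zero-mean random variables $X_i$, where $G$ is standard normal. The constant is the best possible, and no symmetry is assumed. In the stronger inequality with the square function, the Gaussian constant is shown to be the best one for $3\le p\le10$ and to be too small for every $p>10$. The exact growth rate of the best constant as $p\to\infty$ is also found.

## 1. Introduction

Many arguments in probability and statistics call for an upper bound on $\mathsf E|S|^p$, where $p\ge2$ and $S:=X_1+\dots+X_n$ is a sum of independent zero-mean random variables (r.v.'s). Put $Q:=X_1^2+\dots+X_n^2$. The inequality of Marcinkiewicz and Zygmund [10] is used in two forms:
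$$\mathsf E|S|^p\le A_p\Big(\sum_i\|X_i\|_p^2\Big)^{p/2},\tag{1}$$
$$\mathsf E|S|^p\le B_p\,\mathsf EQ^{p/2}.\tag{2}$$
Here $A_p$ and $B_p$ denote the smallest constants that depend only on $p$. Let $G$ be a standard normal r.v., $g_p:=\mathsf E|G|^p$, and $\gamma_p:=g_p^{1/p}$. By the central limit theorem and Minkowski's inequality, $g_p\le A_p\le B_p$.

For symmetric summands both best constants equal $g_p$. This follows from Haagerup's sharp Khintchine inequality [8]; see Ferger [6]. In general, symmetrization gives the constant $2^pg_p$, as in Whittle [18]. Other estimates were given by Dharmadhikari and Jogdeo [4], by Ren and Liang [14], whose paper is devoted to the question of the best constant, and by Ferger [6]. Martingale methods yield $B_p\le(p-1)^p$ (Burkholder [3]) and $A_p\le(p-1)^{p/2}$ (Rio [15]). These two bounds are optimal for martingales, but they exceed $g_p$ by factors at least exponential in $p$. As far as I know, neither $A_p$ nor $B_p$ had been determined, except for small even $p$, where one can expand the powers.

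Our approach avoids symmetrization. Following Pinelis [12], we decompose the function $y\mapsto y_+^p$ into the harmonics $y\mapsto e^{zy}$, and then work with one harmonic at a time. On the imaginary axis, skewness can be removed by taking the modulus of a characteristic function (c.f.), and this leaves the variance unchanged. Off that axis, the decomposition turns identities for cumulant generating functions into differential relations between moments of real orders.

Several ingredients are borrowed. The Fourier formula for absolute moments goes back to von Bahr [1], and its combination with the arithmetic–geometric mean inequality is Haagerup's [8]. The passage from $p-2$ to $p$ uses the zero-bias identity [7], much as was done for random signs in [2]. Comparison with infinitely divisible laws and variation of their Lévy measures were used for Rosenthal-type bounds by Utev [17] and Pinelis [13].

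## 2. Results

**Theorem 1.** *For every real $p\ge2$ one has $A_p=g_p$. That is,*
$$\|S\|_p\le\gamma_p\Big(\sum_i\|X_i\|_p^2\Big)^{1/2}$$
*for all independent zero-mean r.v.'s $X_1,\dots,X_n$, and $\gamma_p$ cannot be decreased.*

Hölder's inequality now gives the best constant in the form considered in [4, 6, 14].

**Corollary 1.** *For every real $p\ge2$,*
$$\mathsf E|S|^p\le g_p\,n^{p/2-1}\sum_i\mathsf E|X_i|^p,$$
*and no smaller constant works for all $n$.*

One might expect that $B_p=g_p$ as well. This turns out to be true only up to a certain exponent. Let
$$\beta:=\sup_{x\ne0}\frac{\sqrt{2\ln(e^x-x)}}{|x|}\approx1.056 .$$

**Theorem 2.**

1. *If $3\le p\le10$, then $B_p=g_p$.*
2. *If $p>10$, then $B_p>g_p$.*
3. *$B_p^{1/p}/\gamma_p\to\beta$ as $p\to\infty$.*

**Remark 1.** Let $\Pi_\lambda$ be a Poisson r.v. with mean $\lambda$. Taking for the $X_i$ centered Bernoulli r.v.'s with parameter $\lambda/n$ and letting $n\to\infty$, we get
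$$B_p\ge\frac{\mathsf E|\Pi_\lambda-\lambda|^p}{\mathsf E\,\Pi_\lambda^{p/2}}\qquad\text{for all }\lambda>0.\tag{3}$$
For $p>6$ this ratio will be seen to equal $g_p\big(1+\frac{p(p-2)(p-10)}{72\lambda}+o(\frac1\lambda)\big)$ as $\lambda\to\infty$. This is the source of the threshold $10$.

**Remark 2.** Theorem 1 settles the problem for (1) completely. Theorem 2 does not do so for (2): the values of $B_p$ for $2<p<3$ and for individual $p>10$ are not found here. I conjecture that for all $p\ge2$ the constant $B_p$ is the supremum in $\lambda$ of the ratio in (3).

## 3. Applications

**Example 1.** Let $\bar X_n$ be the mean of $n$ independent copies of a r.v. $X$. By Theorem 1 and Markov's inequality, $\mathsf P(|\bar X_n-\mathsf EX|\ge\varepsilon)\le\delta$ as soon as
$$n\ge\gamma_p^2\,\|X-\mathsf EX\|_p^2\,\varepsilon^{-2}\delta^{-2/p}.$$
The bound of [15] has $p-1$ in place of $\gamma_p^2$. So the required sample size is divided by $\sqrt3$ when $p=4$, and by a factor tending to $e$ as $p\to\infty$.

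**Example 2.** Inequalities (1) and (2) hold with the same constants for independent zero-mean random vectors in a separable Hilbert space, with $Q:=\sum|X_i|^2$. It is enough to consider $\mathbb R^N$. Let $\mathbf G$ be an independent standard normal vector, so that $\mathsf E|\langle h,\mathbf G\rangle|^p=g_p|h|^p$. Given $\mathbf G$, apply (1) or (2) to the r.v.'s $\langle X_i,\mathbf G\rangle$. Then integrate in $\mathbf G$, using Minkowski's inequality in $L^{p/2}$.

## 4. Proofs

Write $y^{[p]}:=|y|^p\operatorname{sign}y$ and $(p)_j:=p(p-1)\cdots(p-j+1)$. Note that $g_p=(p-1)g_{p-2}$. Below, $U$ is uniform on $[0,1]$ and $\xi$ has the density $6u(1-u)$ on $[0,1]$. Auxiliary r.v.'s are independent of each other and of everything else, and a prime on a r.v. denotes an independent copy.

We use the following formulas from [12, Theorem 1 and Corollary 2], applied to the constants $y$ and $-y$:
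$$y_+^p=\frac{\Gamma(p+1)}{2\pi i}\int_{\Re z=1}\frac{e^{zy}}{z^{p+1}}\,dz\qquad(p>0),\tag{4}$$
$$|y|^p=\kappa_p\int_0^\infty\frac{\cos ty-1+t^2y^2/2}{t^{p+1}}\,dt\qquad(2<p<4),\tag{5}$$
$$y^{[q]}=\tilde\kappa_q\int_0^\infty\frac{ty-\sin ty}{t^{q+1}}\,dt\qquad(1<q<3).\tag{6}$$
The constants $\kappa_p$ and $\tilde\kappa_q$ are positive.

For $2<p<4$ and a bounded real function $\psi$ with $\psi(t)=1-vt^2/2+O(t^4)$ as $t\to0$, put
$$I[\psi]:=\kappa_p\int_0^\infty\frac{\psi(t)-1+vt^2/2}{t^{p+1}}\,dt .$$
The functional $I$ is affine, and it is monotone among functions with the same $v$. Also, $I[\psi(\tau\,\cdot)]=\tau^pI[\psi]$ for $\tau>0$. By (5), $\mathsf E|Z|^p=I[\Re\phi_Z]$ for any r.v. $Z$ with c.f. $\phi_Z$ and a finite fourth moment.

Every zero-mean law is a mixture of zero-mean laws with at most two atoms [9, Lemma 14.4]. Conditioning on the mixing parameters, and using Minkowski's inequality in the case of (1), we may assume that each $X_i$ takes exactly two values. Both sides of (1) and (2) are then continuous in $p$.

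For such a r.v. $X$, with values $a>0$ and $-b<0$, put
$$c:=a-b,\qquad d:=a+b,\qquad\sigma^2:=\mathsf EX^2=ab.$$
Then $d^2=c^2+4\sigma^2$ and $X^2=cX+\sigma^2$. Hence $\mathsf EX^3=c\sigma^2$ and $\mathsf EX^4=\sigma^2(c^2+\sigma^2)$. A subscript $i$ will refer to $X_i$.

### Proof of Theorem 1

Put $w_i:=\|X_i\|_p^2$, and assume that $\sum w_i=1$. We have to show that $\mathsf E|S|^p\le g_p$. In Steps 1–3, $2<p<4$.

*Step 1.* For all real $s\ge2$,
$$\int_0^\infty\frac{e^{-st^2/2}-|\cos t|^s}{t^{p+1}}\,dt\ge0,\qquad\text{that is,}\qquad I[\,|\cos|^s]\le g_ps^{p/2}.\tag{7}$$
For $2<p<3$ this is Haagerup's integral inequality [8]; another proof is in [11].

Let $3\le p<4$. On $(0,\pi/2)$ one has $-\ln\cos t\ge t^2/2+t^4/12+t^6/45$, whence
$$\int_0^{\pi/2}\frac{e^{-st^2/2}-\cos^st}{t^4}\,dt\ge\int_0^{\pi/2}\Big(\frac16+\frac{2t^2}{45}\Big)\cos^st\,dt .$$
On the other hand,
$$\int_{\pi/2}^\infty\frac{|\cos t|^s}{t^4}\,dt=\int_0^{\pi/2}\Sigma(t)\cos^st\,dt,\qquad\Sigma(t):=\sum_{k\ne0}(t+k\pi)^{-4}.$$
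The function $\Sigma$ is a power series in $t^2$ with positive coefficients, and so is convex in $t^2$. Since $\Sigma(0)=\frac1{45}$ and $\Sigma(\frac\pi2)=\frac13-\frac{16}{\pi^4}<0.17$, we have $\Sigma(t)\le\frac16+\frac{2t^2}{45}$ on $[0,\pi/2]$. Thus
$$\int_0^{\pi/2}\frac{e^{-st^2/2}-\cos^st}{t^4}\,dt\ge\int_{\pi/2}^\infty\frac{|\cos t|^s}{t^4}\,dt .$$
Multiplying both integrands by $(2t/\pi)^{3-p}$ preserves this inequality and gives (7).

*Step 2.* Suppose that all $w_i\le\frac12$. For a two-valued $X$ one has $|\phi_X(t)|^2=1-\theta+\theta\cos^2(dt/2)$, where $\theta:=4ab/d^2\in(0,1]$. So, for $s\ge2$, convexity gives
$$|\phi_X(t)|^s\le1-\theta+\theta\,|\cos(dt/2)|^s .$$
Both sides have $v=s\sigma^2$. Moreover,
$$\theta\Big(\frac d2\Big)^p=\frac{2ab}d\Big(\frac d2\Big)^{p-1}\le\frac{ab}d\,(a^{p-1}+b^{p-1})=\mathsf E|X|^p .$$
Therefore, by (7), $I[\,|\phi_X|^s]\le g_ps^{p/2}\,\mathsf E|X|^p$. Next,
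$$\Re\phi_S\le\prod_i|\phi_{X_i}|\le\sum_iw_i|\phi_{X_i}|^{1/w_i},$$
and all three functions have $v=\mathsf ES^2$. Hence $\mathsf E|S|^p\le\sum_iw_i\,g_p\,w_i^{-p/2}\,\mathsf E|X_i|^p=g_p$.

Applied to two random signs, this shows that $\vartheta:=2^{1-p/2}g_p\ge1$.

*Step 3.* Suppose now that $w:=w_1>\frac12$. We may assume that $w<1$. Put $R:=S-X_1$, $\alpha:=p/2$, and $k:=2^{p-2}-1$. By (5),
$$\mathsf E|S|^p=\mathsf E|X_1|^p+\mathsf E|R|^p+\kappa_p\int_0^\infty\frac{\Re[(1-\phi_{X_1})(1-\phi_R)]}{t^{p+1}}\,dt .$$
In the same way, for $Z\in\{X_1,R\}$,
$$\Delta(Z):=\mathsf E|Z-Z'|^p-2\,\mathsf E|Z|^p=\kappa_p\int_0^\infty\frac{|1-\phi_Z|^2}{t^{p+1}}\,dt .$$
So, for any $\lambda\in(0,1]$,
$$\mathsf E|S|^p\le\Big(\mathsf E|X_1|^p+\frac\lambda2\Delta(X_1)\Big)+\Big(\mathsf E|R|^p+\frac1{2\lambda}\Delta(R)\Big).\tag{8}$$

The linear map $Z\mapsto Z-Z'$ has norm at most $\sqrt2$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz–Thorin theorem, $\mathsf E|Z-Z'|^p\le2^{p-1}\mathsf E|Z|^p$. So the first bracket in (8) is at most $(1+k\lambda)w^\alpha$.

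Put $y:=2^{1-p}\mathsf E|R-R'|^p$, so that $y\le\mathsf E|R|^p$. Since $\lambda\le1$, the second bracket satisfies
$$(1-1/\lambda)\,\mathsf E|R|^p+2^{p-2}y/\lambda\le(1+k/\lambda)\,y .$$
The weights of the summands of $R-R'$ add up to $2(1-w)$, and none exceeds half of this total. So Step 2 gives $y\le\vartheta(1-w)^\alpha$.

Choose $\lambda:=((1-w)/w)^{\alpha/2}$, and write $w=e^u/(2\cosh u)$ with $u>0$. Since $\vartheta\ge1$,
$$\mathsf E|S|^p\le\vartheta\big[w^\alpha+(1-w)^\alpha+2k(w(1-w))^{\alpha/2}\big]=g_p\,\frac{\cosh\alpha u+4^{\alpha-1}-1}{4^{\alpha-1}\cosh^\alpha u}.$$
The last fraction equals $1$ at $u=0$. Comparing the derivatives of its numerator and denominator, we see that it suffices to prove
$$\sinh\alpha u\le(4\cosh u)^{\alpha-1}\sinh u .$$
The function $\alpha\mapsto\ln\sinh\alpha u$ is concave. So its slope on $[1,\alpha]$ is at most its slope on $[\frac12,1]$, which is $\ln(4\cosh^2\frac u2)\le\ln(4\cosh u)$. By continuity, the theorem is now proved for $2\le p\le4$.

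*Step 4.* Let $p>4$, and assume the theorem for $r:=p-2$. For a two-valued $X$ and a smooth $F$ one has $\mathsf E\,XF(X)=\sigma^2\,\mathsf EF'(X^*)$, where $X^*$ is uniform on $[-b,a]$. Hence
$$\mathsf E|S|^p=\sum_i\mathsf E\,X_iS^{[p-1]}=(p-1)\sum_i\sigma_i^2\,\mathsf E|S-X_i+X_i^*|^r .$$
So it is enough to show that the $i$th term of the last sum is at most $w_ig_r$.

Fix $i$ and drop it from the notation, and put $\rho:=1-w$. In distribution, $X^*=\frac c2+\frac d2\sum_{j\ge1}2^{-j}\varepsilon_j$, with independent random signs $\varepsilon_j$. By the induction hypothesis and the inequalities $\|X_j\|_r\le\|X_j\|_p$,
$$\|S-X+X^*\|_r\le\gamma_r\sqrt{\rho+d^2/12}+|c|/2 .$$
Put $\nu:=(\mathsf E|X|^p/\sigma^2)^{1/r}$ and $\Lambda:=(w/\sigma^2)^{2/r}$. Then $\Lambda w=\nu^2$ and $\Lambda=(\nu^2/\sigma^2)^{2/p}$. Since $\Lambda=\Lambda\rho+\nu^2$, it remains to check that
$$\Big(\sqrt{\rho+\frac{d^2}{12}}+\frac{|c|}{2\gamma_r}\Big)^2\le\Lambda\rho+\nu^2.\tag{9}$$

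Let $\zeta:=c^2/d^2\in[0,1)$. Since $r\ge2$, Jensen's inequality gives $\nu^2\ge\mathsf EX^4/\sigma^2=d^2(1+3\zeta)/4$. Also, $\sigma^2=d^2(1-\zeta)/4$. Hence
$$\Lambda\ge1+\frac2p\ln\frac{1+3\zeta}{1-\zeta}\ge1+\tau,\qquad\tau:=\frac{8\zeta}{p(1+\zeta)} .$$
If $\zeta=0$, then (9) follows at once. Otherwise, the left-hand side of (9) is at most
$$(1+\tau)\Big(\rho+\frac{d^2}{12}+\frac{c^2}{4\gamma_r^2\tau}\Big)=(1+\tau)\rho+(1+\tau)\frac{d^2}4\Big(\frac13+\frac{p(1+\zeta)}{8\gamma_r^2}\Big).$$

The standard bound $(\Gamma'/\Gamma)(x+\frac12)\ge\ln x$ gives $\frac{d}{dr}\ln g_r\ge\frac12\ln r$, and so $\gamma_r^2\ge r/e$. Together with $\gamma_r\ge1$, this yields $p/\gamma_r^2\le16/3$. Thus the last bracket is at most $1+\zeta$. Finally, $p\ge4$ implies $1+\tau\le(1+3\zeta)/(1+\zeta)$. This proves (9) and the theorem. ∎

### Proof of Theorem 2

Put $\alpha:=p/2$. In Steps 0–5, which prove part 1, we assume that $\sum\sigma_i^2=1$.

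*Step 0.* Let $p\ge3$. Then $\mathsf E|S|^p$ does not decrease if a two-valued summand $X$ is replaced by any independent r.v. $Z$ with the same first three moments.

Indeed, let $T$ be the sum of the other summands. The function $f(y):=\mathsf E|T+y|^p$ has a convex second derivative. So it lies above the cubic polynomial $P$ that matches $f$ and $f'$ at $a$ and $-b$. Hence $\mathsf Ef(X)=\mathsf EP(X)=\mathsf EP(Z)\le\mathsf Ef(Z)$.

*Step 1: the case $3\le p<4$.* Let $Z_i$ be the two-valued zero-mean r.v. with variance $\sigma_i^2/2$ and the same $c_i$ as $X_i$. By Step 0, and because $\Re\prod\phi_{Z_i}^2\le\prod|\phi_{Z_i}|^2$,
$$\mathsf E|S|^p\le\mathsf E\Big|\sum(Z_i+Z_i')\Big|^p\le\mathsf E\Big|\sum(Z_i-Z_i')\Big|^p .$$
Fix $i$ and drop it from the notation. The r.v. $D:=Z-Z'$ is symmetric, has variance $\sigma^2$, and takes the values $0$ and $\pm m$, where $m^2=c^2+2\sigma^2=a^2+b^2$.

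Let $h$ be even with $h''$ convex (cf. [5]). Then $k(y):=(h(y)-h(0))/y^2=\int_0^1(1-u)h''(uy)\,du$ is convex and nondecreasing on $[0,\infty)$. Also,
$$\mathsf E|GX|^3/\sigma^2=\sqrt{8/\pi}\;m^2/d\ge m,$$
since $d\le\sqrt2\,m$. By Jensen's inequality,
$$\mathsf Eh(GX)=h(0)+\mathsf E\,G^2X^2k(|GX|)\ge h(0)+\sigma^2k(m)=\mathsf Eh(D).$$
Take $h(y)=\frac12(\mathsf E|T+y|^p+\mathsf E|T-y|^p)$, and replace the $D_i$ one by one with $G_iX_i$, where the $G_i$ are independent copies of $G$. This gives $\mathsf E|S|^p\le\mathsf E|\sum G_iX_i|^p=g_p\,\mathsf EQ^\alpha$.

*Step 2: infinitely divisible laws.* For a r.v. $C$ with finitely many values, let $Y[C]$ be a r.v., independent of $C$, with
$$\mathsf Ee^{zY[C]}=e^{K_C(z)},\qquad K_C(z):=z^2\int_0^1(1-u)\,\mathsf Ee^{zuC}\,du .$$
It has mean $0$ and variance $1$. In distribution, $Y[0]=G$ and $Y[x]=x(\Pi_{1/x^2}-1/x^2)$ for constants $x\ne0$. In general $Y[C]$ is a sum of independent normal and scaled centered Poisson r.v.'s.

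Call the law $\sum_i\sigma_i^2\delta_{c_i}$ the *skewness law* of $S$. If $C$ has this law, then Step 0 gives
$$\mathsf E|S|^p\le\mathsf E|Y[C]|^p.\tag{10}$$

Let $f(y)$ be $|y|^q$ or $y^{[q]}$. Then
$$\mathsf E\,Y[C]f(Y[C])=\mathsf Ef'(Y[C]+UC)\qquad(q>1),\tag{11}$$
$$\frac d{dt}\mathsf Ef(Y[tC])=\frac16\,\mathsf E\,Cf'''(Y[tC]+t\xi C)\qquad(q>3).\tag{12}$$
For $f(y)=e^{zy}$, these identities say that $K_C'(z)=z\,\mathsf Ee^{zUC}$ and $\partial_tK_{tC}(z)=\frac16z^3\,\mathsf E\,Ce^{zt\xi C}$, which are clear. They pass to the functions $(\pm y)_+^q$ by (4). Indeed, a derivative of order $j<q$ inserts the factor $(\pm z)^j$ into (4), and the integral remains absolutely convergent. The transforms involved are bounded on the lines $\Re z=\pm1$, locally uniformly in $t$. So we may interchange the integrals and differentiate under them.

*Step 3: the case $4\le p\le6$.* We show that, for every $C$,
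$$\mathsf E|Y[C]|^p\le g_p\,\mathsf E(1+C^2)^{\alpha-1}.\tag{13}$$
This suffices. Indeed, $\mathsf E\,X_i^2Q=\sigma_i^2(1+c_i^2)$, and so Jensen's inequality gives
$$\mathsf EQ^\alpha=\sum_i\mathsf E\,X_i^2Q^{\alpha-1}\ge\sum_i\sigma_i^2(1+c_i^2)^{\alpha-1}.$$

By continuity, assume that $r:=p-4\in(0,2)$, and put $q:=r+1$. Let $\phi=e^\psi$ be the c.f. of $Y[C]$, with $\psi(u):=K_C(iu)$. Then $|\psi'(u)+u|\le u^2\,\mathsf E|C|/2$. Differentiating $\phi(st)e^{-(1-s^2)t^2/2}$ in $s$, we get the following bound (cf. [16]):
$$|\phi(t)-e^{-t^2/2}|\le\frac{\mathsf E|C|}2\,t^3\int_0^1s^2e^{-(1-s^2)t^2/2}\,ds\qquad(t>0).$$
Integrating (6) against $(y^3-3y)\,\mathsf P(G\in dy)$ gives $\tilde\kappa_q\int_0^\infty t^{2-q}e^{-t^2/2}\,dt=(q-1)g_{q+1}$. So, by (6) again,
$$\big|\mathsf E\,Y[C]^{[q]}\big|\le\tfrac12\,g_{q+1}J\,\mathsf E|C|,\tag{14}$$
where
$$J:=(q-1)\int_0^1s^2(1-s^2)^{(q-3)/2}\,ds=\int_0^1(1-s^2)^{r/2}\,ds .$$

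Apply (12) to $f(y)=|y|^p$ and $0\le t\le1$, and write $f'''(y+m)=f'''(y)+m\,\mathsf Ef^{(4)}(y+Um)$. Estimate the first term by (14), with $tC$ in place of $C$. For the second, use $\mathsf E|Y[tC]+Um|^r\le(1+m^2/3)^{r/2}$ and $\mathsf E\xi=\frac12$. This gives
$$\frac d{dt}\mathsf E|Y[tC]|^p\le\frac t{12}\big[(p)_3\,g_{p-2}J+(p)_4\big]\,\mathsf E\,C^2(1+C^2/3)^{r/2}.$$
Integrating in $t$, we obtain
$$\frac{\mathsf E|Y[C]|^p}{g_p}\le1+\frac{p(p-2)}{24}\Big(J+\frac1{g_r}\Big)\mathsf E\,C^2(1+C^2/3)^{r/2}.$$

On the other hand, for $v\ge0$,
$$(1+v)^{\alpha-1}-1=\frac{p-2}2\,v\,\mathsf E(1+Uv)^{r/2}\ge\frac{p-2}2\,v\,(1+v/e)^{r/2},$$
because $(1+e^s)^{r/2}$ is convex in $s$ and $\mathsf E\ln U=-1$. So (13) will follow from $pJ+p/g_r\le12$.

By Jensen's inequality, $pJ\le(4+r)(2/3)^{r/2}\le(4+r)e^{-r/5}\le5e^{-1/5}<4.1$. The function $\ln g_r$ is convex in $r$, and its derivative at $r=1$ is $\frac12(\ln2+\Gamma'(1))\in(0,0.06)$. Since $g_1>0.797$, it follows that $g_r>0.797$ for $r\ge1$ and $g_r>0.75$ for $r\le1$. Hence $p/g_r<7.6$, and (13) is proved.

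*Step 4: reduction to one Poisson r.v.* Let $p>6$, and put
$$M_p(x):=\mathsf E|Y[x]|^p,\qquad L_p(x):=1+\frac{(1+x^2)^\alpha-1-\alpha x^2}{x^2}=1+\alpha\int_0^1\big[(1+ux^2)^{\alpha-1}-1\big]\,du .$$
Both functions are even. We claim that, if $C$ has the skewness law of $S$, then
$$\mathsf E|Y[C]|^p\le\mathsf EM_p(C)\qquad\text{and}\qquad\mathsf EQ^\alpha\ge\mathsf EL_p(C).\tag{15}$$

For the first inequality, let $x$ be the largest value of $C$. If $C$ is not constant, let $C_0$ have the conditional law of $C$ given $C<x$. Let $C_t$ equal $x$ with probability $t$, and $C_0$ otherwise. Then $K_{C_t}$ is affine in $t$, and
$$\partial_tK_{C_t}(z)=z^3\int_0^1(1-u)\,\mathsf E\int_{uC_0}^{ux}e^{zs}\,ds\,du=z^3\int e^{zs}\,\omega(ds)$$
for a nonnegative, compactly supported finite measure $\omega$. Using (4) as in Step 2, we get, for $f(y)=|y|^p$,
$$\frac{d^2}{dt^2}\mathsf Ef(Y[C_t])=\iint\mathsf Ef^{(6)}(Y[C_t]+s+s')\,\omega(ds)\,\omega(ds')\ge0 .$$
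Thus $\mathsf Ef(Y[C_t])\le(1-t)\,\mathsf Ef(Y[C_0])+tM_p(x)$. Take $t=\mathsf P(C=x)$, and use induction on the number of values of $C$.

For the second inequality, note that $Q=1+\sum c_iX_i$. Put $T_i:=1+\sum_{j<i}c_jX_j$ and $\varphi(y):=y_+^\alpha$. Then $\varphi''$ is convex. Under the probability measure with density $X_i^2/\sigma_i^2$, the r.v.'s $T_i$ and $X_i$ have the means $1$ and $c_i$. So
$$\begin{aligned}\mathsf E\varphi(T_{i+1})-\mathsf E\varphi(T_i)&=c_i^2\int_0^1(1-u)\,\mathsf E\,X_i^2\varphi''(T_i+uc_iX_i)\,du\\&\ge c_i^2\sigma_i^2\int_0^1(1-u)\,\varphi''(1+uc_i^2)\,du=\sigma_i^2\,(L_p(c_i)-1).\end{aligned}$$
Summing over $i$ proves (15).

*Step 5: the case $6<p\le10$.* In view of (10) and (15), it is enough to show that
$$M_p(x)\le g_pL_p(x)\qquad(x\ge0).\tag{16}$$
For $4\le p\le6$, with $M_p$ and $L_p$ defined by the same formulas, (16) follows from (13). Indeed, $(1+x^2)^{\alpha-1}\le L_p(x)$ by Bernoulli's inequality. So let $6<p\le10$, and assume (16) for $p-2$.

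Write $Y:=Y[x]$ and $N(x):=\mathsf EY^{[p-1]}$, so that $N(0)=0$. The r.v. $\xi$ is smaller than $U$ in the convex order. Hence, by (12) and (11),
$$N'(x)=\frac{(p-1)_3}6\,\mathsf E|Y+x\xi|^{p-4}\le\frac{(p-1)_3}6\,\mathsf E|Y+xU|^{p-4}=\frac{(p-1)(p-2)}6\,M_{p-2}(x).\tag{17}$$
Put $F(u):=\mathsf E(Y+xu)^{[p-3]}$. By (11), $N(x)=(p-2)\,\mathsf EF(U)$. By (12), $M_p'(x)=\frac16(p)_3\,\mathsf EF(\xi)$. Therefore
$$M_p'(x)=\frac{p(p-1)}6N(x)+\frac{(p)_3}6\,\mathcal E,\tag{18}$$
where, by integration by parts,
$$\mathcal E:=\mathsf EF(\xi)-\mathsf EF(U)=\int_0^1u(1-u)(1-2u)F'(u)\,du=-\frac12\int_0^1u^2(1-u)^2F''(u)\,du.\tag{19}$$

We claim that $\mathcal E\le\delta\,xM_{p-2}(x)$, where $\delta:=\frac1{10}$ for $p\le8$ and $\delta:=0$ for $p>8$.

- If $p\le8$, use the first integral in (19). Here $F'\ge0$ and $u(1-u)(1-2u)<\frac1{10}$, while $\int_0^1F'=xM_{p-2}(x)$ by (11).
- If $p>8$, then (12) shows that $\mathsf EY[x]^{[p-5]}$ is nondecreasing in $x$, and hence nonnegative. So $F''(u)=x^2(p-3)(p-4)\,\mathsf E(Y+xu)^{[p-5]}\ge0$, and $\mathcal E\le0$.

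Put $H(v):=(1+v)^{\alpha-2}-1$ and
$$\ell(x):=L_{p-2}(x)-1=(\alpha-1)\int_0^1H(ux^2)\,du,\qquad\ell_1(x):=\int_0^x\ell .$$
Since $\alpha-2\ge1$, the ratio $H(v)/v^{\alpha-2}$ is nonincreasing, and hence so is $\ell(x)/x^{p-4}$. Thus $x\ell(x)\le(p-3)\ell_1(x)$. Now (17), (18), and the induction hypothesis give
$$\frac{M_p'(x)}{g_p}\le\frac{p(p-2)}{36}\Big[(p-1+6\delta)\,x+\big(p-1+6\delta(p-3)\big)\ell_1(x)\Big]\le\frac{p(p-2)}4\,x+2p\,\ell_1(x).\tag{20}$$
The last inequality holds because, for $6<p\le10$, one has $p-1+6\delta\le9$ and $(p-2)(p-1+6\delta(p-3))\le72$.

It remains to bound $L_p'$ from below. The function $H$ is convex and $H(0)=0$. So $vH'(v)\ge H(v)$, and $H(ux^2)/u$ is nondecreasing in $u$. Since $\int_0^1(3u-2)u\,du=0$, it follows that $\int_0^1(3u-2)H(ux^2)\,du\ge0$. Therefore
$$\begin{aligned}\frac{L_p''(x)}{\alpha(\alpha-1)}&=1+\int_0^1\big[2uH(ux^2)+4u^2x^2H'(ux^2)\big]\,du\\&\ge1+6\int_0^1uH(ux^2)\,du\ge1+4\int_0^1H(ux^2)\,du .\end{aligned}$$
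That is, $L_p''\ge\frac{p(p-2)}4+2p\,\ell$. Since $L_p'(0)=0$, the right-hand side of (20) is at most $L_p'(x)$. As $M_p(0)=g_pL_p(0)$, inequality (16) follows. Part 1 is proved.

*Step 6: part 2.* The first equality in (17) and the identities (18) and (19) hold for all $p>6$. As $x\downarrow0$, they give $N(x)=\frac16(p-1)(p-2)g_{p-2}\,x+o(x)$ and $\mathcal E=O(x^2)$. Hence
$$M_p(x)=g_p\Big(1+\frac{p(p-1)(p-2)}{72}\,x^2+o(x^2)\Big).$$
Let $\lambda=1/x^2$. The moments of $Y[x]$ stay bounded, so
$$\mathsf E(x^2\Pi_\lambda)^\alpha=\mathsf E(1+xY[x])^\alpha=1+\frac{p(p-2)}8\,x^2+o(x^2).$$
Dividing, we get the expansion stated in Remark 1. In view of (3), part 2 follows.

*Step 7: part 3, the upper bound.* Note that $\beta\ge1$, and fix any $\beta_1>\beta$. We claim that, for all large $p$,
$$|1+y|^p-py\le\mathsf E|1+\beta_1Gy|^p\qquad\text{for all }y\in\mathbb R.\tag{21}$$
Put $y=x/p$. By Taylor's formula with the integral remainder, uniformly in $|x|\le200$,
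$$\frac{|1+y|^p-1-py}{x^2}\to\frac{e^x-1-x}{x^2},\qquad\frac{\mathsf E|1+\beta_1Gy|^p-1}{x^2}\to\frac{e^{\beta_1^2x^2/2}-1}{x^2}.$$
The two limits extend continuously to $x=0$, and the first is strictly smaller than the second everywhere. This gives (21) for $|x|\le200$.

If $|x|\ge200$ and $p\ge200$, then
$$\Big(\frac{1+2|y|}{1+|y|}\Big)^p\ge1+\frac{p|y|}{1+|y|}\ge101 .$$
So the right-hand side of (21) is at least $\mathsf P(G\ge2)(1+2|y|)^p\ge2(1+|y|)^p$, which bounds the left-hand side.

By homogeneity, (21) gives $\mathsf E|t+X_i|^p\le\mathsf E|t+\beta_1G_iX_i|^p$ for all real $t$. Replacing the summands one by one, we get $B_p\le\beta_1^pg_p$ for all large $p$.

*Step 8: part 3, the lower bound.* For $x<0$ one has $e^x-x\le e^{x^2/2}$. So the supremum defining $\beta$ may be taken over $x>0$. Fix $x>0$, and put
$$\eta:=\ln(e^x-x),\qquad\lambda:=\frac p{x(e^x-1)},\qquad k:=\lceil\lambda e^x\rceil .$$
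Then $k-\lambda\ge p/x$. By Stirling's formula,
$$\mathsf E|\Pi_\lambda-\lambda|^p\ge(k-\lambda)^p\,\mathsf P(\Pi_\lambda=k)\ge(p/x)^p\exp\{\lambda(e^x-1-x)-p+o(p)\}.$$
Since $t^{p/2}\le(\frac p{2e\eta})^{p/2}e^{\eta t}$ for $t\ge0$, we also have
$$\mathsf E\,\Pi_\lambda^{p/2}\le\Big(\frac p{2e\eta}\Big)^{p/2}\exp\{\lambda(e^x-1-x)\}.$$
So (3) gives $B_p^{2/p}\ge(1+o(1))\,\frac{2\eta}{x^2}\cdot\frac pe$. As $\gamma_p^2\sim p/e$, taking the supremum over $x$ completes the proof. ∎
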